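# Dirichlet spectrum of non-smooth conical layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet Laplacian in a layer of constant width along a non-smooth cone of $\mathbb R^3$. Smooth cones are known to carry infinitely many bound states, accumulating logarithmically, whereas the Fichera layer has finitely many. We show that this finiteness depends on the shape of the faces, and that edges alone do not imply it. For cones over curvilinear polygons, we find the counting function up to a bounded remainder, together with a necessary and sufficient condition for finiteness. If the faces bend towards each other along an edge that fixes the threshold, the bound states form a hydrogen-like series. The sign of the effective charge follows from a reflection inequality for broken guides of any opening. We also treat convex cones with no regularity assumption. Those with edges realize every power law of accumulation. Those without edges accumulate logarithmically if and only if the curvature of their section is square integrable.

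## 1. Introduction and main results

### 1.1. Motivations

A particle confined by hard walls near an unbounded surface can be trapped by the curvature of that surface [DEK, CEK, LR]. For cones the effect is of long range. Exner and Tater [ET] found infinitely many bound states in circular conical layers, and their accumulation rate was computed in [DOR]. Ourmières-Bonafos and Pankrashkin [OP] then treated every non-planar cone with a $C^4$ section. At unit width the essential spectrum is $[\pi^2,\infty)$, and the number of eigenvalues below $\pi^2-E$ is asymptotic to a positive multiple of $|\log E|$.

Dauge, Lafranche and Ourmières-Bonafos [DLO] asked what remains of this picture when the section is not smooth, and answered the question for the octant. The threshold of this *Fichera layer* is the ground state energy of the L-shaped guide, and its discrete spectrum is finite. Bakharev and Nazarov [BN] proved that it is non-empty, in every dimension. Bakharev and Matveenko [BM] extended the finiteness to convex polyhedral cones with an inscribed ball, and gave an example with no bound state.

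All these non-smooth cones have flat faces. To our knowledge, the question of [DLO] has remained open for edges that join curved faces. We address it for curvilinear polygons and for arbitrary convex sections. The generic behavior turns out to differ from both known ones, because an edge and the curvature of its faces together create a Coulomb potential. Power-like accumulation is known, through other mechanisms, for parabolic layers [EL] and for Robin Laplacians in smooth cones [BPP].

### 1.2. Main results

Let $D\subset\mathbb S^2$ be open with non-empty boundary, let $K=\{r\omega: r>0,\ \omega\in D\}$, and let $\rho(x)=\operatorname{dist}(x,\mathbb R^3\setminus K)-\operatorname{dist}(x,K)$. Fix $a\in[0,1]$. We consider the Dirichlet Laplacian $\mathcal L_\Lambda$ in the layer
$$\Lambda=\{x\in\mathbb R^3:\ a-1<\rho(x)<a\}.$$
For the octant, $a=1$ gives the Fichera layer up to translation, and $a=\frac12$, $a=0$ give its two rounded variants from [DLO]. The layers of [OP] have $a=\frac12$.

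**Definition 1.1.** For $p\in\partial D$, choose orthonormal coordinates $x=(y,z)\in\mathbb R^2\times\mathbb R$ with $p=(0,1)$, and set $D_p=\{y:(y,1)\in K\}$.

- The point $p$ is *regular* if, near $0$, $D_p$ is the epigraph of a function whose Lipschitz constant on $(-\sigma,\sigma)$ tends to $0$ with $\sigma$.
- It is a *vertex* if, near $0$, either $D_p$ or its exterior equals $\{t_+>g_+(s_+),\ t_->g_-(s_-)\}$. Here $W=\{t_+>0,\ t_->0\}$ is a sector of opening $\theta\in(0,\pi)$, and $(s_\pm,t_\pm)$ are orthonormal coordinates with the positive $s_\pm$-axes along the sides of $W$. The functions $g_\pm$ vanish for $s\le0$, are $o(s)$ at $0$, and become convex after adding a multiple of $s^2$.

The cone is *admissible* if every point of $\partial D$ is regular or a vertex.

All convex cones are admissible. So are all cones bounded by a simple piecewise $C^2$ curve without cusps. When it is the exterior of $D_p$ that has the above form, we exchange $K$ with its exterior and $a$ with $1-a$ while working near $p$. This leaves $\Lambda$ unchanged.

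Two objects are attached to a vertex $p$. The first is the *turning*
$$m_p(\sigma)=g_+'(\sigma)+g_-'(\sigma),$$
which is positive when the two sides bend towards each other. The second is the broken guide $\Gamma=\{a-1<\rho_W<a\}$, where $\rho_W$ is the signed distance to $W$. It has a ground state energy $\lambda_p<\pi^2$ and a normalized ground state $v>0$.

Let $P_{\rm in}(s)$ and $P_{\rm out}(s)$ be the values of $|\nabla v|^2$ at the wall points $(s_+,t_+)=(s,a)$ and $(s,a-1)$. We put $P_{\rm in}=0$ for $s\le s_1:=a\cot\frac\theta2$, where there is no inner wall. Set
$$F(s)=\int_s^\infty(P_{\rm in}-P_{\rm out}),\qquad c_\beta(p)=\int_0^\infty s^\beta F(s)\,ds .$$
We prove in Proposition 2.3 that **$F>0$ on $(0,\infty)$ for all $\theta$ and $a$**. Hence $c_\beta(p)>0$.

**Theorem 1.2.** *Let $K$ be admissible, with at least one vertex. Then $\lambda_*=\inf_p\lambda_p$ is attained at finitely many vertices, and $\sigma_{\rm ess}(\mathcal L_\Lambda)=[\lambda_*,\infty)$.*

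We call these vertices *principal*. We denote by $\mathcal N(E)$ the number of eigenvalues below $\min\sigma_{\rm ess}(\mathcal L_\Lambda)-E$. Sums over $p$ run over the principal vertices, and asymptotics refer to $E\to0^+$.

**Theorem 1.3.** *Assume in addition that, at each principal vertex, $g_\pm$ are $C^4$ on some interval $[0,\delta]$. Let $\kappa_\pm=g_\pm''(0^+)$ be the geodesic curvatures of the two sides, and let $Z_p=c_1(p)(\kappa_++\kappa_-)$. Then:*

*i) The counting function satisfies*
$$\mathcal N(E)=\frac1{2\sqrt E}\sum_{Z_p>0}Z_p+\frac{|\log E|}{2\pi}\sum_{Z_p=0}\sqrt{\big(\mu_p-\tfrac14\big)_+}+O(1).$$
*The real number $\mu_p$ is defined in Lemma 3.3. It equals $\frac12c_2(p)(g_+'''+g_-''')(0^+)$ when $\kappa_+=\kappa_-=0$.*

*ii) The discrete spectrum is finite if and only if every principal vertex satisfies either $\kappa_++\kappa_-<0$, or $\kappa_++\kappa_-=0$ and $\mu_p\le\frac14$.*

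If the first sum $Z$ is positive and the second vanishes, the $k$-th eigenvalue therefore obeys Balmer's law
$$\lambda_*-\frac{Z^2}{4k^2}+O(k^{-3}).$$
Theorem 1.3 also gives finiteness for every cone over a simple geodesic polygon, convex or not.

For an example, take $K=\{x:\ x_j>\tau|x|,\ j=1,2,3\}$ with $|\tau|<1/\sqrt3$. Its three sides have curvature $\kappa=\tau/\sqrt{1-\tau^2}$, and $\tau=0$ is the octant. The discrete spectrum is finite for $\tau\le0$, while $\mathcal N(E)=3c_1\kappa E^{-1/2}+O(1)$ for every $\tau>0$. The finiteness found in [DLO] is thus destroyed by an arbitrarily small convex bending.

The next two theorems assume nothing beyond convexity. For a convex cone, $m_p$ is non-negative and non-decreasing.

**Theorem 1.4.** *Let $K$ be a convex cone with at least one vertex.*

*i) The discrete spectrum is finite if $\limsup_{\sigma\to0}m_p(\sigma)/\sigma^2<1/(4c_2(p))$ at every principal vertex.*

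*ii) It is infinite if, at some principal vertex, $\liminf_{\sigma\to0}m_p(\sigma)/\sigma^2>1/(4c_2(p))$ or $\limsup_{\sigma\to0}m_p(\sigma)/\sigma^2=\infty$.*

*iii) If $0<\beta<2$ and $m_p(\sigma)/\sigma^\beta\to A_p\in[0,\infty)$ at every principal vertex, then, with $\mathrm B$ the Beta function,*
$$E^{\frac1\beta-\frac12}\,\mathcal N(E)\longrightarrow\frac{\mathrm B(\frac1\beta-\frac12,\frac32)}{\pi\beta}\sum_p\big(c_\beta(p)A_p\big)^{1/\beta}.$$

**Theorem 1.5.** *Let $K$ be a convex cone with no vertex, other than a half-space. Let $\kappa$ be the geodesic curvature measure of $\partial D$. Then $\min\sigma_{\rm ess}(\mathcal L_\Lambda)=\pi^2$, and:*

*i) if $\kappa$ has a density in $L^2(\partial D)$, then $\mathcal N(E)/|\log E|$ stays between two positive constants;*

*ii) otherwise, $\mathcal N(E)/|\log E|\to\infty$.*

Among non-planar convex cones, the threshold $\pi^2$ and logarithmic accumulation therefore occur together exactly when the section has finite bending energy.

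### 1.3. Notations

We write $\mathcal Q[u]=\int(|\nabla u|^2-\pi^2u^2)$. The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. The positive constants $C$ and $c$ may change from line to line and never depend on $E$. Estimates on derivatives of Lipschitz functions hold almost everywhere.

### 1.4. Structure of the paper

Section 2 proves the positivity of $F$. Section 3 reduces the layer to one-dimensional operators along the edges and proves Theorem 1.2. This reduction follows the Born–Oppenheimer strategy of [DLO], after an exact straightening of the edge. Theorems 1.3 and 1.4 are proved in Section 4, and Theorem 1.5 in Section 5.

## 2. Broken guides

Fix $\theta\in(0,\pi)$ and $a\in[0,1]$. Let $\nu_\pm=\nabla t_\pm$, and let $n_0$ be the unit vector that bisects $W$. The polar cone $W^\circ=\{s_+\le0,\ s_-\le0\}$ is spanned by $-\nu_+$ and $-\nu_-$. We have $\rho_W=-|y|$ on $W^\circ$, and $\rho_W=\min(t_+,t_-)$ elsewhere.

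Thus $\partial\Gamma$ consists of the inner half-lines $\{t_\pm=a,\ s_\pm\ge s_1\}$, the outer half-lines $\{t_\pm=a-1,\ s_\pm\ge0\}$, and the arc $\{|y|=1-a\}\cap W^\circ$.

### 2.1. The ground state

**Lemma 2.1.** *The Dirichlet Laplacian $\mathcal L_\Gamma$ has a simple isolated lowest eigenvalue $\lambda<\pi^2$. Its ground state $v$ is even with respect to the bisector, and $v$, $\nabla v$ decay exponentially. With $T=(|\nabla v|^2-\lambda v^2)\mathrm{Id}-2\nabla v\otimes\nabla v$, every Lipschitz vector field $X$ satisfies*
$$\int_\Gamma T:DX=-\int_{\partial\Gamma}(X\cdot n)|\nabla v|^2, \tag{2.1}$$
*where $n$ is the outward normal.*

*Proof.* The essential spectrum $[\pi^2,\infty)$ is that of the two half-strips. For existence we use the argument of [GJ]. Let $d$ be the distance to the sector $\{\rho_W\ge a\}$. Then $\Gamma\supset\Gamma'=\{0<d<1\}$, and $\Gamma'$ consists of two half-strips and a circular sector.

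Multiply $\sin\pi d$ by longitudinal cut-offs that equal $1$ on growing sets and have Dirichlet integral tending to $0$. The values of $\mathcal Q$ tend to $0$, since $\int_0^1\cos2\pi t\,dt=\int_0^1t\cos2\pi t\,dt=0$. If $\mathcal Q$ were non-negative on $H^1_0(\Gamma')$, the Cauchy–Schwarz inequality would give $(\Delta+\pi^2)\sin\pi d=0$. This is false in the circular sector. Hence $\lambda<\pi^2$. Simplicity gives evenness, and Fourier expansion in the half-strips gives the decay.

Away from the re-entrant corner, $v$ is $C^1$ and $H^2$ up to the boundary. At distance $r$ from that corner, $|\nabla v|=O(r^{\pi/(2\pi-\theta)-1})$ [Gr], so $r|\nabla v|^2\to0$. Finally, $\operatorname{div}T=0$ in $\Gamma$ and $Tn=-|\nabla v|^2n$ on $\partial\Gamma$. We get (2.1) by integrating by parts outside a small disc around the corner. ∎

### 2.2. A reflection inequality

We want to compare $v$ at points that are symmetric about the midline of an arm. For sharp guides the usual moving plane argument fails, because the reflected tip leaves $\Gamma$. We use a family of rotating mirrors instead, as suggested by the mirror couplings of reflected Brownian motion [AB].

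Let $H$ be the point where the midline $t_+=a-\frac12$ meets the line $\mathbb Rn_0$. On the half-plane $\{t_+\le t_-\}$, use polar coordinates $(r,\gamma)$ centered at $H$, with $\gamma\in[0,\pi]$ measured from $n_0$. Then
$$t_+=a-\tfrac12+r\sin\big(\tfrac\theta2-\gamma\big).$$
Call $y_1=(r,\gamma_1)$, $y_2=(r,\gamma_2)$ an *ordered pair* if
$$0\le\gamma_1\le\gamma_2,\qquad \theta\le S:=\gamma_1+\gamma_2\le\pi .$$

**Lemma 2.2.** *Extend $v$ by zero. Then $v(y_1)\ge v(y_2)$ for every ordered pair.*

*Proof.* Let $\mathscr C$ be the set of non-negative functions, even with respect to the bisector, that satisfy this inequality.

*Step 1: $\mathbf 1_\Gamma\in\mathscr C$.* Suppose that $y_2\in\Gamma$. We have
$$\sin(\tfrac\theta2-\gamma_1)+\sin(\tfrac\theta2-\gamma_2)=2\sin\tfrac{\theta-S}2\cos\tfrac{\gamma_2-\gamma_1}2\le0,$$
so $t_+(y_1)+t_+(y_2)\le2a-1$. Since $t_+(y_2)\ge\rho_W(y_2)>a-1$, it follows that $\rho_W(y_1)\le t_+(y_1)<a$.

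The chord from $y_2$ to $y_1$ makes the angle $\frac12(\pi+\theta-S)\in[\frac\theta2,\frac\pi2]$ with the $s_+$-axis. On our half-plane, the direction of $\nabla\rho_W$ lies in the same range. So $\rho_W$ is non-decreasing along the chord, and $\rho_W(y_1)>a-1$. Hence $y_1\in\Gamma$.

*Step 2: the resolvent preserves $\mathscr C$.* Let $f\in\mathscr C\cap L^2$ be bounded, zero outside $\Gamma$, locally Hölder continuous in $\Gamma$, and tend to $0$ at infinity. Let $u=(\mathcal L_\Gamma+1)^{-1}f$, extended by zero. Then $u$ is continuous, even, non-negative, $C^2$ in $\Gamma$, and tends to $0$ at infinity.

Suppose that $u(y_1)-u(y_2)$ takes a negative value. It then attains a negative minimum over the ordered pairs. At a minimizing pair we have $r>0$, $\gamma_1<\gamma_2$ and $y_2\in\Gamma$. By Step 1, $y_1\in\Gamma$ too.

Keep $S$ fixed and put $w(r,\gamma)=u(r,\gamma)-u(r,S-\gamma)$. At $y_1$,
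$$\Delta w=w-\big(f(y_1)-f(y_2)\big)<0 .$$
The point $y_1$ minimizes $w$ over a neighborhood if $\gamma_1>0$, and over a half-neighborhood if $\gamma_1=0$. A vanishing gradient would force a non-negative Hessian. Therefore $\gamma_1=0$ and $\partial_\gamma w(y_1)>0$.

Evenness gives $\partial_\gamma u(r,0)=0$, and so $\partial_\gamma u(r,S)>0$. Evenness then excludes $S=\pi$. But if $S<\pi$, a small increase of $\gamma_2$ keeps the pair ordered and lowers $u(y_1)-u(y_2)$. This is a contradiction, so $u\in\mathscr C$.

*Step 3.* By Step 1, $f_0=\mathbf 1_\Gamma e^{-|y-H|^2}$ belongs to $\mathscr C$. By Step 2, so do the functions $(\lambda+1)^k(\mathcal L_\Gamma+1)^{-k}f_0$. They converge to $\langle f_0,v\rangle v$, locally uniformly in $\Gamma$. ∎

**Proposition 2.3.** *We have $F(s)>0$ for all $s>0$.*

*Proof.* Take $X=n_0$ in (2.1). The product $n_0\cdot n$ equals $\sin\frac\theta2$ on the inner half-lines and $-\sin\frac\theta2$ on the outer ones, and it is negative on the arc. Hence
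$$2\sin\tfrac\theta2\;F(0)=\int_{\rm arc}|n_0\cdot n|\,|\nabla v|^2\ge0 .$$
By Hopf's lemma the inequality is strict if $a<1$, and $F'=P_{\rm out}>0$ on $(0,s_1)$. Thus $F>0$ on $(0,s_1]$. We also have $F(s_1)>0$ when $s_1=0$, since then $a=0$.

In the coordinates $(s_+,t_+)$, consider $w(s,t)=v(s,t)-v(s,2a-1-t)$ for $s>s_1$ and $a-\frac12<t<a$. Lemma 2.2 with $S=\theta$ gives $w\ge0$. Moreover $-\Delta w=\lambda w$, and $w=0$ for $t=a$. Since $F(s_1)>0$, $w$ is not identically zero. Hopf's lemma now gives $P_{\rm in}>P_{\rm out}$ on $(s_1,\infty)$. ∎

## 3. Layers with edges: reduction to one dimension

### 3.1. Straightening an edge

Fix a vertex $p$ and drop it from the notation. Choose a small $\delta>0$ and redefine $g_\pm(s)=g_\pm(\delta)$ for $s>\delta$. Put
$$\eta(\sigma)=\operatorname*{ess\,sup}_{s<\sigma}\ \max_\pm|g_\pm'(s)|,\qquad\eta_0=\sup\eta .$$
By semiconvexity, $\eta(\sigma)\to0$ as $\sigma\to0$, and $g_\pm(s)\ge-Cs^2$. The number $\eta_0$ is as small as we wish if $\delta$ is small.

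Let $h_\pm(s,z)=zg_\pm(s/z)$ for $z>0$, and $h_\pm=0$ for $z\le0$. Let $\rho_\pm$ be the signed distance to the cone $K_\pm=\{t_\pm>h_\pm(s_\pm,z)\}$. Near the ray through $p$ we have $K=K_+\cap K_-$.

For $z>0$, write $\sigma_y=\min(|y|/z,1)$ and $\eta_y=\eta(C|y|/z)$. Then
$$|\nabla\rho_\pm-\nabla t_\pm|\le C\eta_y,\qquad|\partial_z\rho_\pm|\le C\sigma_y\eta_y,\qquad|\rho_\pm-t_\pm+h_\pm(s_\pm,z)|\le C\eta_y^2|\rho_\pm|. \tag{3.1}$$

To see this, let $x'$ be a nearest point of $\partial K_\pm$ to $x$. It lies within distance $|y|$ of $x$, and $\nabla\rho_\pm(x)$ is parallel to $x-x'$. At that distance from $x$, we have $|\partial_sh_\pm|\le\eta_y$ and $|\partial_zh_\pm|\le C\sigma_y\eta_y$. Moving $x'$ along the graph in the $s$ and $z$ directions gives the first two bounds. The third follows from the elementary inequality
$$|\rho|\le|t-h|\le\sqrt{1+L^2}\,|\rho|, \tag{3.2}$$
valid for the signed distance to a graph $t=h$ with local Lipschitz constant $L$.

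Define $Y=\Phi_z(y)$ by
$$t_\pm(Y)=\rho_\pm(y,z).$$
The map $\Phi_z-\mathrm{id}$ vanishes at $0$ and has Lipschitz constant at most $C\eta_0$. Hence $\Phi(y,z)=(\Phi_z(y),z)$ is a bi-Lipschitz homeomorphism of $\{z>0\}$, homogeneous of degree one.

**Lemma 3.1.** *There is $\delta_1>0$ such that $\rho(y,z)=\rho_W(\Phi_z(y))$ for $|y|<\delta_1z$. Moreover $\Phi_z(y)=y$ if in addition $y\in W^\circ$.*

*Proof.* For $|y|/z$ small, all the nearest points below lie where $K=K_+\cap K_-$, at heights $z'>z/2$.

Let $y\in W^\circ$. Consider a point $(y',z')\in\partial K_+$ with $s'=s_+(y')\ge0$, and put $h'=h_+(s',z')$. Then
$$y\cdot y'=s'\,s_+(y)+h'\,t_+(y).$$
If $t_+(y)\le0$, this is at most $Cs'^2|y|/z'\le|y'|^2/2$. If $t_+(y)>0$, then $s_+(y)\le-t_+(y)\sin\theta$ and $|h'|\le\eta_0s'$, so $y\cdot y'\le0$. In both cases $|y-y'|\ge|y|$. The same holds for $\partial K_-$.

It follows that $\rho(y,z)=-|y|$. It also follows that the distance to $\partial K_\pm$ is attained on the flat part $s_\pm\le0$, so that $\rho_\pm=t_\pm$. This proves both assertions on $W^\circ$.

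Now let $y\notin W^\circ$. After decreasing $\delta_1$, injectivity gives $\Phi_z(y)\notin W^\circ$. So we must show that $\rho=\min(\rho_+,\rho_-)$ at $x=(y,z)$. This is clear if $x\in K$.

Otherwise we may assume $\rho_+\le\min(\rho_-,0)$. The sector $\{s_+\le0\le s_-\}$ is spanned by $\nu_+$ and $-\nu_-$, and on it $t_+-t_-\ge(1+\cos\theta)|y|$. Since $|\rho_\pm-t_\pm|\le C\eta_0|y|$, the point $y$ is not in that sector. Thus $s_+(y)>0$.

A nearest point of $\partial K_+$ to $x$ cannot have $s_+<0$, because it would then have the same $s_+$ as $x$. It therefore belongs to $\partial K$. Together with the local inclusion $K\subset K_+$, this gives $\rho=\rho_+$. ∎

So $\Phi$ maps the layer, near the edge, exactly onto a part of the cylinder $\Gamma\times\mathbb R_+$. In the new variables, $\int(|\nabla u|^2-\lambda u^2)\,dx$ becomes
$$\mathfrak q[u]=\int\Big(\mathfrak b_z[u]+\int_\Gamma\big(J|\partial_zu|^2+2\,\partial_zu\;B\cdot\nabla_Yu\big)\,dY\Big)dz,$$
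where
$$\mathfrak b_z[u]=\int_\Gamma\big(A\nabla_Yu\cdot\nabla_Yu-\lambda Ju^2\big)\,dY,$$
$$J=\det D\Phi_z^{-1},\qquad B=J\,\partial_z\Phi_z,\qquad A=J\big(D\Phi_zD\Phi_z^{\mathsf T}+\partial_z\Phi_z\otimes\partial_z\Phi_z\big).$$
These coefficients are defined on all of $\Gamma\times\mathbb R_+$ and depend only on $Y/z$. By (3.1),
$$|A-\mathrm{Id}|+|J-1|\le C\eta_Y,\qquad 2|\partial_zu\;B\cdot\nabla_Yu|\le C\eta_Y|\partial_zu|^2+C\sigma_Y^2\eta_Y|\nabla_Yu|^2. \tag{3.3}$$

### 3.2. The effective potential

Let $\mathfrak b[u]=\int_\Gamma(|\nabla u|^2-\lambda u^2)$, and define
$$V(z)=\int_0^\infty F(s)\,m(s/z)\,ds,\qquad\varepsilon(z)=z^{-2}+\sup_{s>0}e^{-\alpha s}\eta(s/z).$$
Both tend to $0$ at infinity, and $\eta_Y\le\varepsilon(z)e^{C\alpha|Y|}$. We fix $\alpha>0$ so small that $e^{2C\alpha|Y|}$, multiplied by any power of $|Y|$, is integrable against $v^2+|\nabla v|^2$ on $\Gamma$ and on $\partial\Gamma$. If $\eta(\sigma)=O(\sigma^\beta)$ with $\beta\le2$, then $\varepsilon=O(z^{-\beta})$.

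**Lemma 3.2.** *For large $z$ and all $w\in H^1_0(\Gamma)$,*
$$\mathfrak b_z[v]=-V(z)+O(\varepsilon^2),\qquad|\mathfrak b_z(v,w)|\le C\varepsilon\|w\|_{H^1}.$$

*Proof.* The second bound follows from $\mathfrak b(v,w)=0$ and (3.3). For the first, put $X=\Phi_z^{-1}-\mathrm{id}$. Then
$$J=1+\operatorname{div}X+O(\eta_Y^2),\qquad A=(1+\operatorname{div}X)\mathrm{Id}-DX-DX^{\mathsf T}+O(\eta_Y^2).$$
Hence $\mathfrak b_z[v]=\int_\Gamma T:DX+O(\varepsilon^2)$, and we apply (2.1).

On the arc, $X=0$ by Lemma 3.1. Let $Y$ be the point of abscissa $s$ on the inner half-line $t_\pm=a$, and let $y=Y+X$. Then $\rho_\pm(y,z)=a$ and $|X|\le C\eta_Y|Y|$. So (3.1) gives
$$X\cdot n=t_\pm(y)-\rho_\pm(y,z)=h_\pm(s,z)+O\big((1+|Y|)\eta_Y^2\big).$$
On the outer half-line the same formula holds with $-h_\pm$. By the evenness of $v$,
$$\mathfrak b_z[v]=-\sum_\pm\int_0^\infty zg_\pm(s/z)\,(P_{\rm in}-P_{\rm out})(s)\,ds+O(\varepsilon^2).$$
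An integration by parts concludes the proof. ∎

Under the assumption of Theorem 1.3, we have $\varepsilon=O(z^{-1})$ and $V=Z/z+O(z^{-2})$. When $Z=0$ we need one more term.

**Lemma 3.3.** *Assume that $g_\pm\in C^4[0,\delta]$ and $Z=0$. There are a real number $\mu$ and a function $v_1\perp v$, exponentially decaying in the $H^1_0(\Gamma)$ sense, such that $\psi_z=v+v_1/z$ satisfies*
$$\mathfrak b_z[\psi_z]=-\mu z^{-2}+O(z^{-3}),\qquad|\mathfrak b_z(\psi_z,w)|\le Cz^{-2}\|w\|_{H^1}.$$
*If $\kappa_\pm=0$, then $\mu=\frac12c_2\,(g_+'''+g_-''')(0^+)$.*

*Proof.* Near the edge, $\rho_\pm$ is $C^{1,1}$, and it is $C^4$ on each side of the plane $s_\pm=0$. So $A$ and $J$ are Lipschitz functions of $Y/z$ near $0$. They are $C^3$ on the regions cut out by the curves $\Phi_1(\{s_\pm=0\})$, which are tangent to the lines $s_\pm=0$. Taylor expansion gives
$$\mathfrak b_z=\mathfrak b+z^{-1}\mathfrak b^{(1)}+z^{-2}\mathfrak b^{(2)}+\mathfrak r_z .$$
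The coefficients of $\mathfrak b^{(k)}$ are piecewise polynomial and homogeneous of degree $k$ in $Y$. Those of $\mathfrak r_z$ are $O(|Y|^3z^{-3})$, except on the sets $|s_\pm(Y)|\le C|Y|^2/z$, where they are $O(|Y|^2z^{-2})$.

On these sets $|Y|^2(v^2+|\nabla v|^2)\le Ce^{-c|Y|}$ for large $z$. Indeed, the re-entrant corner is the origin if $a=0$, and lies off the lines $s_\pm=0$ otherwise. Therefore $\mathfrak r_z[v]=O(z^{-3})$.

Lemma 3.2 shows that $\mathfrak b^{(1)}[v]=-Z=0$. By the Fredholm alternative, there is $v_1\perp v$ with $\mathfrak b(v_1,\cdot)=-\mathfrak b^{(1)}(v,\cdot)$. It decays exponentially by Agmon's argument, because $\mathfrak b$ is coercive in the half-strips and the data decay exponentially. Substitution gives both estimates, with
$$\mu=\mathfrak b[v_1]-\mathfrak b^{(2)}[v].$$
If $\kappa_\pm=0$, then $\mathfrak b^{(1)}=0$, $v_1=0$ and $\varepsilon=O(z^{-2})$. Lemma 3.2 then gives $\mu=\lim z^2V(z)$, which is the stated value. ∎

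To treat the two situations together, we use either of the following sets of data:

- in general, $\psi_z=v$, $U=V$ and $\mathsf e=\varepsilon^2$;
- under the assumptions of Lemma 3.3, $\psi_z=v+v_1/z$, $U=\mu z^{-2}$ and $\mathsf e=z^{-3}$, with $\varepsilon$ redefined as $z^{-1}$.

In both cases $\psi_z$ decays exponentially, uniformly in $z$, and
$$\begin{gathered}\langle\psi_z,v\rangle=1,\qquad\|\psi_z\|=1+O(\varepsilon),\qquad\|\partial_z\psi_z\|\le C\varepsilon/z,\qquad z^{-4}\le\varepsilon z^{-2}\le\mathsf e,\\ \mathfrak b_z[\psi_z]=-U+O(\mathsf e),\qquad|\mathfrak b_z(\psi_z,w)|\le C\sqrt{\mathsf e}\,\|w\|_{H^1}.\end{gathered} \tag{3.4}$$

### 3.3. Localization and essential spectrum

Call a point of $\partial D$ *$\vartheta$-flat* if, in a conical neighborhood of its ray, $K$ is the epigraph of a $\vartheta$-Lipschitz function. By (3.2), far from the apex, the layer meets each vertical line of such a chart within an interval of length $\sqrt{1+\vartheta^2}$. Functions supported there satisfy
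$$\|\nabla u\|^2\ge\frac{\pi^2}{1+\vartheta^2}\|u\|^2. \tag{3.5}$$
The same argument on the tangent wedge shows that $\lambda_p\ge\pi^2/(1+\vartheta^2)$ at a $\vartheta$-flat vertex.

By Definition 1.1, regular points are $\vartheta$-flat, and so are all points sufficiently close to, but distinct from, a given point of $\partial D$. By compactness, only finitely many vertices fail to be $\vartheta$-flat. Since every $\lambda_p<\pi^2$, the infimum $\lambda_*$ is attained, and only at finitely many vertices. We fix $\vartheta$ with $\pi^2/(1+\vartheta^2)>\lambda_*$.

**Proposition 3.4.** *For each principal vertex, choose one of the two sets of data above. There are constants $R$, $C$, $C'$, with $C\varepsilon\le\frac12$ on $(R,\infty)$, for which the following holds. Let $n_p^\pm(E)$ be the index on $H^1_0(R,\infty)$ of*
$$\mathfrak h^\pm[f]=\int_R^\infty\Big((1\mp C\varepsilon)(f'^2+Ef^2)-(U\pm C'\mathsf e)f^2\Big)dz .$$
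*Then, for all $E>0$, the index $\mathcal N(E)$ of $\|\nabla u\|^2-(\lambda_*-E)\|u\|^2$ on $H^1_0(\Lambda)$ satisfies*
$$\sum_pn_p^-(E)\le\mathcal N(E)\le\sum_pn_p^+(E)+C' .$$

*Proof. Step 1: trial functions.* Take $u=f(z)\tilde\psi_z(Y)$ with $\tilde\psi_z=\psi_z\,\chi(Y/z)$, where $\chi$ is a cut-off equal to $1$ near $0$ and with small support. By Lemma 3.1, $u\circ\Phi\in H^1_0(\Lambda)$. The cut-off produces only errors $O(e^{-cz})$. We have
$$|\partial_zu|^2\le(1+\varepsilon)f'^2\tilde\psi_z^2+2\varepsilon^{-1}f^2|\partial_z\tilde\psi_z|^2 .$$
With (3.3) and (3.4), this gives $\mathfrak q[u]+E\int Ju^2\le\mathfrak h^-[f]$. Different vertices give disjoint supports, and the lower bound on $\mathcal N(E)$ follows.

*Step 2: localization.* Take a smooth quadratic partition of unity on $\mathbb S^2$, extended homogeneously. Each vertex that is not $\vartheta$-flat receives one function, equal to $1$ near it and supported where Lemma 3.1 applies. Every other function is supported in a $\vartheta$-flat chart or away from $\partial D$. Combine this with a radial quadratic partition whose transition region is $2R<|x|<3R$.

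The IMS formula bounds $\mathcal N(E)$ by the sum of the indices of the pieces, with an additional potential $-\mathcal W$, where $0\le\mathcal W\le CR^{-2}$. The bounded piece has an index bounded independently of $E$. For large $R$, the pieces away from $\partial D$ do not meet $\Lambda$, and the flat pieces have index zero by (3.5).

On a piece attached to a vertex we have $z>R$. The angular partition is constant near the edge, so there
$$\mathcal W\le C(R^2+|Y|^2)z^{-4}.$$

*Step 3: projection.* On such a piece, put $f(z)=\langle u(\cdot,z),v\rangle$ and $w=u-f\psi_z$, so that $w\perp v$. The eigenvalue $\lambda$ is simple and isolated. Hence $\mathfrak b_z[w]\ge2c\|w\|_{H^1}^2$ if $\eta_0$ is small, and (3.4) gives
$$\mathfrak b_z[u]\ge-(U+C\mathsf e)f^2+c\|w\|_{H^1}^2 .$$
Next, $\partial_zu=f'v+\tilde w$ with $\tilde w\perp v$. Therefore
$$\int_\Gamma(1-C\eta_Y)|\partial_zu|^2\ge(1-C\varepsilon)f'^2+(1-C\eta_0)\|\tilde w\|^2\ge(1-C\varepsilon)f'^2 .$$
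In the same way, $\int_\Gamma Ju^2\ge(1-C\varepsilon)f^2$. The remaining terms satisfy
$$\int_\Gamma\big(\sigma_Y^2\eta_Y|\nabla_Yu|^2+\mathcal Wu^2\big)\le C(\varepsilon z^{-2}+R^2z^{-4})f^2+C(\eta_0+R^{-2})\|w\|_{H^1}^2 .$$
For small $\eta_0$ and large $R$, the last term is absorbed by $c\|w\|^2_{H^1}$.

At a principal vertex, the form of the piece is thus at least $\mathfrak h^+[f]$, and its index is at most $n_p^+(E)$. At any other vertex, $E$ is replaced by $E+\lambda_p-\lambda_*$. The index is then bounded, because $U$ and $\mathsf e$ tend to $0$. ∎

*Proof of Theorem 1.2.* Each $n_p^+(E)$ is finite, so $\min\sigma_{\rm ess}(\mathcal L_\Lambda)\ge\lambda_*$. Conversely, take a principal vertex, $k\in\mathbb R$ and $0\ne\varphi\in C_c^\infty(0,1)$. Set
$$u_j=j^{-1/2}\,\varphi\big((z-j^2)/j\big)\,e^{ikz}\,v(Y)\,\chi(Y/j).$$
On the supports of the $u_j$ we have $A\to\mathrm{Id}$, $J\to1$ and $B\to0$ uniformly. Hence $(\mathcal L_\Lambda-\lambda_*-k^2)(u_j\circ\Phi)\to0$ in $H^{-1}(\Lambda)$, while $\|u_j\circ\Phi\|\to\|\varphi\|$. A resolvent maps $H^{-1}$ boundedly into $L^2$, so $\lambda_*+k^2$ belongs to the spectrum. The whole half-line therefore lies in the spectrum, and hence in the essential spectrum. ∎

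## 4. Layers with edges: number of bound states

The following one-dimensional facts are classical; compare [KS].

**Lemma 4.1.** *Let $\beta>0$, $b\in\mathbb R$ and $q=1+bz^{-\beta}$, with $q\ge\frac12$ on $(R,\infty)$. Let $U$ be bounded, and let $n(E)$ be the index of $\int_R^\infty\big(q(f'^2+Ef^2)-Uf^2\big)$ on $H^1_0(R,\infty)$.*

*i) If $\beta=1$ and $U=Z/z+O(z^{-2})$ with $Z\ne0$, then $n(E)=\max(Z,0)/(2\sqrt E)+O(1)$.*

*ii) If $\beta=1$ and $U=\mu z^{-2}+O(z^{-3})$, then $n(E)=\frac1{2\pi}\sqrt{(\mu-\frac14)_+}\,|\log E|+O(1)$.*

*iii) If $\beta<2$ and $z^\beta U\to U_0\ge0$, then $E^{\frac1\beta-\frac12}n(E)\to\frac1{\pi\beta}\mathrm B(\frac1\beta-\frac12,\frac32)\,U_0^{1/\beta}$.*

*Proof.* Moving the left endpoint changes $n(E)$ by a bounded amount. Indeed, a Dirichlet condition at one point has rank one, and a bounded interval carries finitely many negative eigenvalues. The substitution $f=q^{-1/2}g$ reduces the problem to $q=1$ and replaces $U$ by $U/q+O(z^{-2-\beta})$. This preserves each assumption.

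i) If $Z<0$, then $U\le0$ near infinity. If $Z>0$, then $Z/(z+z_0)\le U\le Z/(z-z_0)$ near infinity, for a suitable $z_0$. The Dirichlet operator $-\partial_z^2-Z/z$ on $\mathbb R_+$ has the eigenvalues $-Z^2/(4k^2)$, $k\ge1$.

ii) If $\mu<\frac14$, use Hardy's inequality. Otherwise $U$ lies between $\mu(z\pm z_0)^{-2}$ near infinity, and we may assume $U=\mu z^{-2}$. Hardy's inequality settles $\mu=\frac14$. For $\mu=\frac14+\nu^2$ with $\nu>0$, Sturm's theorem identifies $n(E)$ with the number of zeros in $(R,\infty)$ of the Bessel function $K_{i\nu}(\sqrt E\,z)$. This number is $\frac\nu{2\pi}|\log E|+O(1)$.

iii) Use Dirichlet–Neumann bracketing on intervals in geometric progression, with ratio close to $1$. Only $O(|\log E|)$ intervals contribute. We obtain
$$n(E)=\frac1\pi\int_0^\infty(U_0z^{-\beta}-E)_+^{1/2}\,dz+o\big(E^{\frac12-\frac1\beta}\big).\qquad∎$$

*Proof of Theorem 1.3.* We apply Proposition 3.4, with $\varepsilon=O(z^{-1})$. If $Z_p\ne0$, we use the first set of data. The potentials of both $\mathfrak h^+$ and $\mathfrak h^-$ are then $Z_p/z+O(z^{-2})$. If $Z_p=0$, we use the second set, and both potentials are $\mu_pz^{-2}+O(z^{-3})$. Lemma 4.1 gives i). Since $c_1(p)>0$ by Proposition 2.3, $Z_p$ has the sign of $\kappa_++\kappa_-$, which gives ii). ∎

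*Proof of Theorem 1.4.* We use the first set of data. By convexity, $\eta\le m$ on $(0,\delta)$.

If $m(\sigma)/\sigma^\beta\to A_p$, then $\varepsilon=O(z^{-\beta})$, and $z^\beta V\to c_\beta A_p$ by dominated convergence. Lemma 4.1 iii) gives iii).

If $m=O(\sigma^2)$, then $\varepsilon=O(z^{-2})$. As $F>0$, Fatou's lemma gives
$$c_2\liminf_{\sigma\to0}\frac{m(\sigma)}{\sigma^2}\le\liminf_{z\to\infty}z^2V\le\limsup_{z\to\infty}z^2V\le c_2\limsup_{\sigma\to0}\frac{m(\sigma)}{\sigma^2}.$$
Comparison with Lemma 4.1 ii) proves i). It also proves ii) when $m=O(\sigma^2)$.

It remains to consider a principal vertex where $m(\sigma)/\sigma^2$ is unbounded. Choose $\sigma_k\in[1/k,\delta)$ at which this quotient is at least half of its supremum over $[1/k,\delta)$. Then $\sigma_k\to0$, and $m_k=m(\sigma_k)$ satisfies
$$m_k\to0,\qquad m_k/\sigma_k^2\to\infty,\qquad\eta(\sigma)\le2m_k\max(1,\sigma/\sigma_k)^2\quad\text{for all }\sigma>0.$$
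On the interval $I_k=(\frac1{2\sigma_k},\frac1{\sigma_k})$, it follows that
$$\varepsilon\le Cm_k,\qquad V\ge m_k\int_1^2F .$$
So $V-C'\varepsilon^2\ge cm_k$ on $I_k$ for large $k$. At $E=0$, the index of $\mathfrak h^-$ on $H^1_0(I_k)$ is therefore at least $c\sqrt{m_k}/\sigma_k-1$. This tends to infinity, so $n_p^-(E)$ is unbounded as $E\to0^+$. ∎

## 5. Convex cones without edges

We prove Theorem 1.5. The section $\partial D$ is now a closed convex $C^1$ curve, of length $\ell$ and with arc length $\sigma$. Its curvature $\kappa$ is a non-zero positive measure.

Every point of $\partial D$ is $\vartheta$-flat for every $\vartheta>0$. The localization of Section 3.3 and (3.5) therefore give $\min\sigma_{\rm ess}(\mathcal L_\Lambda)\ge\pi^2$. Equality will follow from the existence of infinitely many eigenvalues below $\pi^2$.

### 5.1. Lower bound

We prove that
$$\liminf_{E\to0^+}\frac{\mathcal N(E)}{|\log E|}\ge\frac{\|\kappa\|_{L^2}}{4\pi\sqrt\ell}, \tag{5.1}$$
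where $\|\kappa\|_{L^2}=\infty$ if $\kappa$ has no square integrable density. The trial functions have the form used in [DEK, CEK, LR], with curvature measures in place of curvatures.

The set $K_a=\{\rho\ge a\}$ is closed and convex. Let $\Pi$ be the nearest point projection on $K_a$, and let $t=\operatorname{dist}(\cdot,K_a)$. Then $\Lambda\supset\{0<t<1\}$. We use two facts from [Sc, §4.2].

- The map $(\Pi,t)$ sends Lebesgue measure on $\mathbb R^3\setminus K_a$ to $(dS+t\,dM+t^2dG)\,dt$. Here $S$, $M$, $G$ are the area, mean curvature and Gauss curvature measures of $\partial K_a$, and $G$ has mass at most $4\pi$.
- These measures are locally determined and weakly continuous under Hausdorff convergence.

As $R\to\infty$, the sets $K_a/R$ converge to $\overline K$. Away from the apex, $\overline K$ has $dS=r\,dr\,d\sigma$ and $dM=dr\,d\kappa$.

Let $\chi(t)=\sqrt2\sin\pi t$, and let $\varphi,\psi$ be smooth with compact support. Put
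$$u=\chi(t)\big(\varphi\circ\Pi+(t-\tfrac12)\,\psi\circ\Pi\big)\quad\text{for }0<t<1 .$$
For an affine function $w$ of $t$ and a smooth weight $j$, integration by parts gives
$$\int_0^1\big((\chi w)'^2-\pi^2\chi^2w^2\big)j\,dt=\int_0^1\big(\chi^2w'^2j-\chi\chi'w^2j'\big)\,dt .$$
The map $\Pi$ is $1$-Lipschitz and constant along the gradient lines of $t$. Also $\int_0^1\chi^2=1$ and $\int_0^1(t-\frac12)\chi^2=0$. Hence
$$\mathcal Q[u]\le\int\big(|\nabla\varphi|+|\nabla\psi|\big)^2(dS+dM+dG)+\int\psi^2dS+\int(\varphi\psi+\psi^2)\,dM+C\int(\varphi^2+\psi^2)\,dG .$$

Take $T>1$, $f\in C_c^\infty(1,T)$ and $b\in C^\infty(\mathbb S^2)$. Let $u_R$ be the function obtained from
$$\varphi(x)=f(|x|/R),\qquad\psi(x)=-f(|x|/R)\,\frac{b(x/|x|)}{|x|}.$$
The $G$-mass of $\{|x|>R\}$ tends to $0$. So weak convergence gives
$$\limsup_{R\to\infty}\mathcal Q[u_R]\le\ell\int f'^2r\,dr-\mathcal A\int f^2\,\frac{dr}r,\qquad\mathcal A=\int b\,d\kappa-\int b^2d\sigma .$$
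If $\mathcal A>0$ and $\log T>\pi\sqrt{\ell/\mathcal A}$, we can choose $f$ so that the right side is negative.

Since $\|u_R\|^2\le CR^2$, we then have $\mathcal Q[u_R]\le-cR^{-2}\|u_R\|^2$ for large $R$. The functions with $R=T^k$ have disjoint supports. Therefore
$$\mathcal N(E)\ge\frac{|\log E|}{2\log T}-C .$$
The supremum of $\mathcal A$ over $b$ is $\frac14\|\kappa\|_{L^2}^2$. This proves (5.1), hence ii) and the lower bound in i).

### 5.2. Upper bound

Assume that $\kappa\in L^2$. Extend $\sigma$ to a neighborhood of $\partial D$, constant along the geodesics issued from a fixed point of $D$, and then extend it homogeneously. For large $R$, the functions $(r,\sigma,t)=(|x|,\sigma,\rho)$ are coordinates on $\Lambda\cap\{r>R\}$. By convexity, the Euclidean metric is uniformly comparable to $dr^2+r^2d\sigma^2+dt^2$ in these coordinates.

The vector $\nabla\rho$ is the normal to $\partial K$ at a nearest point. Its oscillation on the unit ball centered at a point of the layer is therefore at most
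$$k(r,\sigma)=\int_{|\sigma'-\sigma|<C/r}\kappa\,d\sigma'.$$
The Cauchy–Schwarz and Young inequalities give
$$k\le Cr^{-1/2},\qquad\int k^2d\sigma\le Cr^{-2}. \tag{5.2}$$

Let $\xi=\phi*\nabla\rho$, where $\phi\ge0$ is a mollifier supported in the unit ball. Then $|\xi-\nabla\rho|+|D\xi|\le Ck$. Because $|\nabla\rho|=1$, we also have $1-\xi\cdot\nabla\rho=O(k^2)$ and
$$1-|\xi(x)|^2=\tfrac12\iint\phi(x-x')\,\phi(x-x'')\,|\nabla\rho(x')-\nabla\rho(x'')|^2\,dx'dx''.$$
The derivatives of $|\xi|^2$ are thus $O(k^2)$. As $\xi$ is a gradient,
$$\xi\cdot\nabla\operatorname{div}\xi=\tfrac12\Delta|\xi|^2-|D\xi|^2=O(k^2). \tag{5.3}$$

Now let $\chi(t)=\sin\pi(a-t)$ and $\Theta=\chi\chi'$, both evaluated at $t=\rho$. For $u=\chi w\in C_c^\infty(\Lambda\cap\{r>R\})$, expanding the gradient gives
$$\mathcal Q[u]=\int\chi^2|\nabla w|^2+\int(\nabla\rho-\xi)\cdot\nabla(\Theta w^2)-\int\Theta w^2\operatorname{div}\xi .$$
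The second integral is bounded in absolute value by $C\int(k^2w^2+k\chi|w||\nabla w|)$. In the third, write $\Theta=\frac12\xi\cdot\nabla(\chi^2)+O(k^2)$ and integrate by parts. By (5.3) it obeys the same bound. Hence
$$\mathcal Q[u]\ge\tfrac12\int\chi^2|\nabla w|^2-C\int k^2w^2 .$$

We estimate the last term in two steps. First we use Hardy's inequality $\int w^2dt\le C\int\chi^2(w_t^2+w^2)\,dt$. The term containing $w_t$ is absorbed for large $R$, by (5.2). Then we use (5.2) and the Sobolev inequality on the circle,
$$\sup_\sigma w^2\le\vartheta\int w_\sigma^2\,d\sigma+C_\vartheta\int w^2d\sigma,$$
with $\vartheta$ small. The result is
$$\mathcal Q[u]+E\|u\|^2\ge c\iiint\chi^2\Big(w_r^2+w_t^2+\frac{w_\sigma^2-Cw^2}{r^2}+Ew^2\Big)\,r\,dr\,d\sigma\,dt .$$
A radial IMS localization adds only a bounded piece and a potential $O(r^{-2})$. We include the latter in the constant $C$, which does not depend on $R$.

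The variables now separate. The operator $-\chi^{-2}\partial_t\chi^2\partial_t$ has the eigenvalues $0,3\pi^2,\dots$. For large $R$, only its lowest mode and finitely many Fourier modes in $\sigma$ can give negative values. By Lemma 4.1 ii), applied after multiplying the radial function by $r^{1/2}$, each of them contributes $O(|\log E|)$. This completes the proof of Theorem 1.5. ∎

## 6. Conclusion

The last section of [DLO] relates finiteness to translation invariance at infinity, and logarithmic accumulation to dilation invariance. All the surfaces studied here are dilation invariant, and yet finite, logarithmic and power-like spectra all occur.

When there are edges, the outcome is decided by how fast the cross-section along a principal edge converges to its limiting guide, and from which side. A deviation of order $z^{-\beta}$ acts as a potential of the same order, and inward bending is always attractive. The Fichera layer lies on the boundary between the finite and the Coulomb regimes.

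Some cases are not decided by these results. Theorem 1.4 leaves out turnings $m_p(\sigma)=O(\sigma^2)$ for which $1/(4c_2)$ lies between the lower and upper limits of $m_p(\sigma)/\sigma^2$; Proposition 3.4 still gives two-sided bounds for them. Theorem 1.5 i) gives the order of $\mathcal N(E)$, but not its leading constant. Cusps, junctions of three or more faces along a ray, and rough non-convex sections without vertices are not treated.
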